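# Vanishing of twisted Alexander polynomials in alternating covers of linear degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl and Vidussi proved that a non-fibered class $\phi$ of a 3-manifold $N$ has vanishing twisted Alexander polynomial for some finite quotient of $\pi_1N$. We show that the quotient can be any alternating or symmetric group of sufficiently large degree. If $N$ is closed and hyperbolic, every degree $n\ge C_N\|\phi\|$ works, where $\|\phi\|$ is the Thurston norm and $C_N$ does not depend on $\phi$. This linear bound is optimal, even if arbitrary covers are allowed.

## 1. Introduction

Let $N$ be a compact, connected, orientable 3-manifold with empty or toroidal boundary, and let $0\neq\phi\in H^1(N;\mathbb Z)$. Write $G=\pi_1N$ and $K=\ker\phi$. For an epimorphism $\alpha$ from $G$ to a finite group, $\Delta^\alpha_{N,\phi}$ denotes the Alexander polynomial twisted by the regular representation.

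### Previous results

Friedl and Vidussi [FV08] proved that, for irreducible $N$ and primitive $\phi$, the non-vanishing of all $\Delta^\alpha_{N,\phi}$ implies that $\phi$ is fibered, provided a connected incompressible surface dual to $\phi$ has separable fundamental group. They later removed this hypothesis using work of Wise. The separability itself was proved in general in [PW].

**Vanishing theorem** [FV13, Theorem 1.1]. *If $\phi$ is not fibered, then $\Delta^\alpha_{N,\phi}=0$ for some $\alpha$.*

Hughes and Kielak [HK] proved an analogue for finitely presented LERF groups. Ishikawa, Morifuji and Suzuki [IMS] determined which finite groups give vanishing for *some* knot, and computed the smallest such group for certain knots. Liu and Suciu [LS, §7] raise the question of how uniformly in $\phi$ the representation can be chosen. To my knowledge, no previous result prescribes the finite group for a given pair $(N,\phi)$, or bounds the degree of the required cover as $\phi$ varies.

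### New results

For a connected finite cover $N'\to N$, put
$$\operatorname{rk}(N',\phi)=\dim_{\mathbb Q(t)}H_1(N';\mathbb Q(t)),$$
where $g$ acts by $t^{\phi(g)}$. By Shapiro's lemma, this is the rank of the Alexander module of $(N,\phi)$ twisted by the permutation representation of the cover. That representation is a rational summand of the regular representation of the monodromy group. Hence $\operatorname{rk}(N',\phi)>0$ implies $\Delta^\alpha_{N,\phi}=0$ for the monodromy $\alpha$.

**Theorem A.** *Suppose $\phi$ is not fibered. There is a constant $C(N,\phi)$ such that, for all integers $r\ge1$ and $n\ge C(N,\phi)\,r$, there is an $n$-sheeted cover $N'$ with monodromy group $\mathrm{Alt}(n)$ and $\operatorname{rk}(N',\phi)\ge r$. The same holds with $\mathrm{Sym}(n)$.*

Thus $\phi$ is fibered as soon as, for infinitely many $n$, no epimorphism onto $\mathrm{Alt}(n)$ gives the zero polynomial. It also follows that every non-fibered knot group surjects onto all but finitely many alternating groups.

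**Theorem B.** *If $N$ is closed and hyperbolic, one can take $C(N,\phi)=C_N\|\phi\|$, with $C_N$ depending only on $N$.*

The next theorem shows that Theorem B is optimal in both $r$ and $\|\phi\|$.

**Theorem C.** *Let $N$ be closed and hyperbolic, let $\psi\colon G\to\mathbb Z^2$ be onto, and let $V$ be the set of primitive classes that factor through $\psi$.*

1. *If $\ker\psi$ contains the group of a closed orientable surface of positive genus, then a single finite cover $N'$ has $\operatorname{rk}(N',\phi)>0$ for all $\phi\in V$.*
2. *Otherwise there is $C'$ such that $\operatorname{rk}(N',\phi)\le C'n/\|\phi\|$ for all $\phi\in V$ and all $n$-sheeted covers $N'$.*
3. *Case 2 holds whenever $V$ contains a fibered class. There are examples in which $V$ contains a fibered class and infinitely many non-fibered classes.*

When $b_1(N)=2$, this determines the growth of the least degree of a cover with vanishing Alexander polynomial. On primitive non-fibered classes, that degree is either bounded or comparable to $\|\phi\|$.

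I do not compute $C_N$, and I do not prove the linear bound for cusped or mixed manifolds.

### Method

Section 2 combines the orbit count of [FV08] with the splicing of permutation actions, in the manner of Higman, Conder and Everitt (see [Ev]).

For Theorem B we must separate a surface group in a cover of degree $O(\|\phi\|)$. Canonical completion [Sc, HW] bounds this degree by the size of a convex core, as in [HP]. The main task is to bound that core uniformly in $\phi$. We do this in Section 3, using stable and unstable leaves of a suspension flow as barriers. The use of these leaves is inspired by [CLR], and the use of retractions to prove quasiconvexity by [Mi].

## 2. From one finite action to all large alternating groups

Replacing $\phi$ by a nonzero multiple does not change $\operatorname{rk}$, so we assume that $\phi$ is primitive.

### 2.1. Dual graphs

Let $\Sigma$ be a regular level set of a smooth map $N\to S^1$ inducing $\phi$, and let $\Gamma$ be its dual graph. For a finite cover $N'$, let $\Gamma'$ be the dual graph of the preimage of $\Sigma$. The restriction of $\phi$ factors through an epimorphism $\pi_1N'\to\pi_1\Gamma'$. An epimorphism is onto on twisted first homology, and $H_0(\Gamma';\mathbb Q(t))=0$. Therefore
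$$\operatorname{rk}(N',\phi)\ge-\chi(\Gamma').\tag{1}$$

Suppose $b_1(\Gamma)\ge2$. For $n\ge3$, pull back $n$-sheeted covers of $\Gamma$ with monodromy $\mathrm{Alt}(n)$ or $\mathrm{Sym}(n)$. By (1) they have $\operatorname{rk}\ge n$, so Theorems A and B hold in this case.

We may therefore assume $b_1(\Gamma)=1$. An edge of the cycle in $\Gamma$ then corresponds to a *connected* component $S$ of $\Sigma$ which, suitably oriented, is dual to $\phi$. It need not be incompressible.

Let $M$ be $N$ cut along $S$, and let $\iota_\pm\colon\pi_1S\to\pi_1M$ be induced by the two copies of $S$. By van Kampen's theorem,
$$G=\langle\pi_1M,u\mid u^{-1}\iota_+(x)u=\iota_-(x)\text{ for }x\in\pi_1S\rangle.$$
Let $A\le B\le G$ be the images of $\iota_+(\pi_1S)$ and $\pi_1M$. Then $K$ is generated by the subgroups $u^{-i}Bu^i$, $i\in\mathbb Z$.

Let $\Omega$ be a finite transitive right $G$-set, with associated cover $N_\Omega$. The dual graph $\Gamma_\Omega$ of the preimage of $S$ has the $B$-orbits as vertices. Each $A$-orbit $e$ is an edge, directed from the $B$-orbit containing $e$ to the one containing $eu$. As in (1),
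$$\operatorname{rk}(N_\Omega,\phi)\ge|\Omega/A|-|\Omega/B|.\tag{2}$$

Call a finite $G$-set *separating* if it has a point fixed by $A$ but not by $K$.

### 2.2. Splicing

**Proposition 1.** *If there is a separating $G$-set of size $d$, then Theorem A holds with $C(N,\phi)=25d$.*

*Proof.* Let $\omega\in\Omega$ be fixed by $A$ but not by $K$. We may assume that $\Omega$ is transitive. Note that $d\ge2$.

We first show that $|\Omega/A|>|\Omega/B|$. Otherwise $A$, $u^{-1}Au$ and $B$ would have the same orbits, since the first two are subgroups of $B$ with equally many orbits. Then $u$ would permute these orbits, and $K$ would preserve each of them. In particular $K$ would fix $\omega$.

Thus $b_1(\Gamma_\Omega)\ge2$. The edge $e=\{\omega\}$ does not separate $\Gamma_\Omega$, because the $u$-cycle of $\omega$ gives a closed directed walk through $e$. Choose another edge $e'$ such that $\Gamma_\Omega-e-e'$ is connected.

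If a permutation $\sigma$ of a $G$-set commutes with $A$, then replacing $u$ by $\sigma u$, and keeping the action of $B$, defines a new $G$-action. Call this *bending by $\sigma$*.

Let $n\ge25rd$ and $k=4r$. Take $k$ copies of $\Omega$, and bend by a cyclic permutation of the $k$ copies of the $A$-orbit $e'$. The resulting graph is connected, even after deleting all $k$ copies of $e$. Now add $n-kd$ new points, fixed by $G$.

Let $P$ consist of the new points and the $k$ copies of $\omega$. In the cycle diagram of $u$, delete the arrows $x\to xu$ for $x\in P$. The cycles meeting $P$ break into $k$ directed paths of old points, together with the isolated new points. Since $A$ fixes $P$ pointwise, we may bend by any permutation of $P$. This lets us join these paths and points into cycles in any way. The resulting action is transitive provided each new cycle contains an old path.

As $n\ge50$, there is a prime $p$ with $n/2<p\le2n/3$ [Na]. We have $kd<p<n-kd$. Complete one old path to a $p$-cycle using new points. Join the remaining $k-1\ge3$ old paths and the remaining new points into either one or two cycles, each containing an old path. The two options give $u$ opposite signs.

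All other cycles of $u$ are shorter than $p$, so a power of $u$ is a $p$-cycle. A transitive group containing a $p$-cycle with $p>n/2$ is primitive. Jordan's theorem [DM, Theorem 3.3E] says that a primitive group containing a cycle of prime length $p\le n-3$ contains $\mathrm{Alt}(n)$.

Since $k$ is even, $B$ acts by even permutations. Hence one option has image $\mathrm{Alt}(n)$ and the other has image $\mathrm{Sym}(n)$. Bending does not change the orbits of $A$ or $B$, so (2) gives $\operatorname{rk}\ge k\ge r$. ∎

*Proof of Theorem A.* By the vanishing theorem, choose $\alpha$ with $\Delta^\alpha_{N,\phi}=0$. Put $G_m=\ker\alpha\cap\phi^{-1}(m\mathbb Z)$. The rational Alexander module of $\ker\alpha$ has a free summand, so $b_1(G_m)$ is unbounded in $m$.

Suppose there is no separating $G$-set. Then $K\le AU$ for every finite-index normal subgroup $U$ of $G$. Take $U=[G_m,G_m]G_m^2$. As $U\le\ker\alpha$, we get
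$$K\cap G_m\le(A\cap\ker\alpha)U.$$
Since $G_m/(K\cap G_m)$ is cyclic, $H_1(G_m;\mathbb F_2)=G_m/U$ is generated by the image of $A\cap\ker\alpha$ and one more element. But $A\cap\ker\alpha$ is finitely generated and independent of $m$, so $b_1(G_m)$ is bounded.

This contradiction shows that a separating $G$-set exists, and Proposition 1 applies. ∎

## 3. A quasiconvex set of linear size

In Sections 3 and 4, $N=G\backslash\mathbb H^3$ is closed and hyperbolic, $\phi$ is primitive and non-fibered, and $L=\|\phi\|\ge1$. A constant is *uniform* if it does not depend on $\phi$. The letter $C$ denotes uniform constants, which may change from line to line.

Choose closed 1-forms representing the classes in $H^1(N;\mathbb R)$, depending linearly on the class. In §2.1, use the map to $S^1$ obtained by integrating the form for $\phi$. Let $\widetilde S\subset\mathbb H^3$ be a component of the preimage of $S$ with stabilizer $A$.

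The Thurston norm of $N$ is a genuine norm. Dividing a primitive of the lifted form by $L$ therefore gives a uniformly Lipschitz function $h\colon\mathbb H^3\to\mathbb R$ with
$$h|_{\widetilde S}=0,\qquad h(gx)=h(x)+\phi(g)/L.\tag{3}$$

**Proposition 2.** *There is a set $Z\subset\mathbb H^3$ containing $\widetilde S$ with the following properties.*

* **(a)** *$Z$ is uniformly quasiconvex.*
* **(b)** *$|h|\le C$ on $Z$.*
* **(c)** *For each ball $W\subset\mathbb H^3$ there is a uniform $m=m(W)$ such that, for each integer $j$, at most $m$ distinct sets $gZ$ with $g\in G$ and $\phi(g)=j$ meet $W$.*

The proof occupies the rest of this section.

### 3.1. The flow

By Agol's theorems [Ag08, Ag13], there is a finite cover $N_0$ in which every class of $H^1(N;\mathbb R)$ lies in the closure of a fibered cone. To obtain one cover for all classes, apply [Ag08, Theorem 5.1] to an interior class of each top-dimensional cone and take a common cover. The whole cone then lands in a closed fibered cone, because the norm is multiplicative under covers [Ga].

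Let $G_0=\pi_1N_0$, and fix a fibration in each of the finitely many fibered cones of $N_0$. By Stallings' fibration theorem, $\phi$ remains non-fibered in $N_0$. So it lies on the boundary of one of these cones. We work with the chosen fibration in that cone. Its monodromy is pseudo-Anosov.

Let $O$ be the universal cover of the fiber. It carries the lifts of the two invariant measured foliations, with transverse measures $\mu_+$ and $\mu_-$. Call their leaves *$+$leaves* and *$-$leaves*. A singular leaf includes all its prongs. For $t\in\mathbb R$, let $d_t$ be the singular flat metric
$$e^{-2t}d\mu_+^2+e^{2t}d\mu_-^2.$$
We use the following standard facts; see [FLP].

**(F1)** The metrics $d_t$ are proper, CAT(0) and uniformly Gromov hyperbolic. They have the same geodesic segments and the same area measure. Let $d_\pm(z,z')$ be the $\mu_\pm$-length of the segment $[z,z']$. Then $d_\pm$ is a pseudometric, its quotient is the $\mathbb R$-tree of $\pm$leaves, and segments project monotonically to this tree. In particular, the components of the complement of a leaf are open and convex. Moreover,
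$$\max(e^{-t}d_+,e^td_-)\le d_t\le e^{-t}d_++e^td_-.$$
Every leaf projects densely to the fiber.

**(F2)** We can identify $\mathbb H^3$ with $O\times\mathbb R$ so that $G_0$ acts by $g(z,t)=(gz,t+\tau(g))$, where $\tau$ is a multiple of the fibration class. Each $g\in G_0$ preserves both foliations and is an isometry $(O,d_t)\to(O,d_{t+\tau(g)})$. The vertical lines are the orbits of the lifted suspension flow. By cocompactness, a uniform bound on the hyperbolic distance between $(z,t)$ and $(z',t')$ is equivalent to a uniform bound on $|t-t'|+d_t(z,z')$.

**(F3)** (Fried [Fr], [FLP, Exposé 14].) Fix a Markov partition. The simple directed cycles of its transition graph give finitely many closed orbits. The open fibered cone consists of the classes that are positive on all of them.

Thus $\phi$ is nonnegative on these closed orbits and vanishes on one of them. Let $x_*=(z_*,0)$ lie on a lift of an orbit on which it vanishes. We can choose $x_*$ from a finite list independent of $\phi$. The function $t\mapsto h(z_*,t)$ is periodic, and it stays within $C$ of $h(x_*)$.

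Any orbit segment follows a directed path in the transition graph. Such a path decomposes into simple cycles and a path of bounded length. Hence
$$h(z,t')\ge h(z,t)-C\qquad\text{whenever }t'\ge t.\tag{4}$$

### 3.2. Barriers

If $z$ is on the $+$leaf of $z_*$, then $d_t(z,z_*)\to0$ as $t\to-\infty$. By (4), $h(z,t)\ge h(x_*)-C$ for every $t$. In the same way, if $z$ is on the $-$leaf of $z_*$, then $h(z,t)\le h(x_*)+C$ for every $t$. By (3), the same estimates hold for all translates $gx_*$ with $g\in G_0$.

Fix a large uniform $R$, and let $g$ range over $G_0$.

* A *$+$barrier* is the $+$leaf through $gz_*$, where $h(gx_*)\ge R$.
* A *$-$barrier* is the $-$leaf through $gz_*$, where $h(gx_*)\le-R$.

The estimates above allow us to choose $R$ so that the following holds.

> **(∗)** If $h(z,t)\le0$, the $d_t$-ball of radius $10$ about $z$ meets no $+$barrier. If $h(z,t)\ge0$, it meets no $-$barrier.

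A *cell* is a path component of the complement in $O$ of the union of all barriers. By (F1), two points lie in the same cell exactly when, for every barrier, they lie in the same component of its complement. There are countably many barriers, so cells are convex Borel sets. The group $K\cap G_0$ permutes the cells.

By (∗), the projection of $\widetilde S$ to $O$ lies in a single cell $\Theta$, and $\Theta$ has nonempty interior. Its closure $\overline\Theta$ is convex, and no barrier separates two points of $\overline\Theta$.

Call a point $(z,t)\in\overline\Theta\times\mathbb R$

* *$+$wide* if some $z'\in\overline\Theta$ has $d_+(z,z')\ge e^t$ and $d_-(z,z')\le e^{-t}$;
* *$-$wide* if some $z'\in\overline\Theta$ has $d_-(z,z')\ge e^{-t}$ and $d_+(z,z')\le e^{t}$.

Shortening $[z,z']$, we may require equality in the first condition of each definition. We then call $z'$ a *witness*. It satisfies $d_t(z,z')\le2$.

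**Define $Z$ to be the set of points that are both $+$wide and $-$wide.** This set is determined by $\Theta$, equivariantly under $G_0$.

All arguments below are symmetric under exchanging $+$ and $-$ while reversing the signs of $t$ and $h$.

**Lemma 3.** *Let $z\in\overline\Theta$. If $h(z,t)\le0$, then $(z,t)$ is $+$wide. If $h(z,t)\ge0$, then it is $-$wide. In particular $\widetilde S\subset Z$.*

*Proof.* Suppose $h(z,t)\le0$, and choose $z_1\in\Theta$ with $d_t(z,z_1)<1$. Follow the $-$leaf from $z_1$ for $d_t$-length $2$, ending at $z'$. This leaf is not a barrier, so it misses all $-$barriers. By (∗), the segment also misses all $+$barriers. Hence $z'\in\Theta$. We have $d_+(z,z')\ge e^t$ and $d_-(z,z')\le e^{-t}$. ∎

Fix $z\in\overline\Theta$. The set of $t$ for which $(z,t)$ is $+$wide is preserved by decreasing $t$. It is nonempty because $\Theta$ has interior, and it is closed because witnesses subconverge. So it has the form $\{t\le b(z)\}$ with $b(z)\in(-\infty,\infty]$.

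Similarly, the $-$wide times are $\{t\ge a(z)\}$ with $a(z)\in[-\infty,\infty)$. By Lemma 3 these two sets cover $\mathbb R$, so $a(z)\le b(z)$. Thus
$$Z=\{(z,t):z\in\overline\Theta,\ a(z)\le t\le b(z)\}.$$

### 3.3. Proof of (a)

We construct a uniformly coarsely Lipschitz retraction $\mathbb H^3\to Z$. This suffices for the following reason. Retracting a geodesic joins any two points of $Z$ at distance $\ell$ by a chain in $Z$ with at most $\ell+1$ steps of length at most $C$. Such a chain with the fewest steps is a uniform quasigeodesic, and the Morse lemma gives quasiconvexity.

The retraction is a composite of two maps, defined on $O\times\mathbb R$ and $\overline\Theta\times\mathbb R$ respectively. By (F2) and convexity, it suffices to bound the effect of each map on two moves: changing $t$ by at most $1$, and changing $z$ by $d_t$-distance at most $1/2$.

*Step 1: retracting onto $\overline\Theta\times\mathbb R$.* Send $(z,t)$ to $(\pi_tz,t)$, where $\pi_t$ is the $d_t$-nearest-point projection to $\overline\Theta$. This projection is $1$-Lipschitz for $d_t$.

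Let $|t-t'|\le1$. By hyperbolicity, the segment $[z,\pi_{t'}z]$ contains a point $y$ with $d_t(y,\pi_tz)\le C$. Since $y$ lies between $z$ and its $d_{t'}$-projection,
$$d_{t'}(y,\pi_{t'}z)=d_{t'}(y,\overline\Theta)\le eC.$$
Hence $d_t(\pi_tz,\pi_{t'}z)$ is uniformly bounded.

*Step 2: retracting onto $Z$.* Send $(z,t)$ to $(z,c)$, where $c$ is the point of $[a(z),b(z)]$ nearest to $t$. For fixed $z$, the number $c$ is $1$-Lipschitz in $t$.

Now fix $t$, and put
$$t^-(z)=\min(t,b(z)),\qquad t^+(z)=\max(t,a(z)).$$
Then $c(z)=t^-(z)+t^+(z)-t$, and $t^-(z)\le c(z)\le t^+(z)$. Let $z,z'\in\overline\Theta$ satisfy $d_t(z,z')\le1/2$. We claim that
$$d_+(z,z')\le e^{t^-(z)},\qquad t^-(z')\le t^-(z)+\log2.\tag{5}$$

This is clear if $b(z)\ge t$. Otherwise take $s\in(b(z),t]$, so that $(z,s)$ is not $+$wide. Since $d_-(z,z')\le e^{-s}/2$, we get $d_+(z,z')<e^s$.

Suppose $z''\in\overline\Theta$ and $d_-(z',z'')\le e^{-s}/2$. Then $d_-(z,z'')\le e^{-s}$, so $d_+(z,z'')<e^s$, and so $d_+(z',z'')<2e^s$. Therefore $(z',s+\log2)$ is not $+$wide. Letting $s$ decrease to $b(z)$ proves (5).

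Exchanging $z$ and $z'$ gives $|t^-(z)-t^-(z')|\le\log2$. By symmetry,
$$|t^+(z)-t^+(z')|\le\log2,\qquad d_-(z,z')\le e^{-t^+(z)}.$$
Thus $|c(z)-c(z')|\le2\log2$ and $d_{c(z)}(z,z')\le2$. This proves (a).

### 3.4. Proof of (b)

Consider all triples $(z,z',t)\in O\times O\times\mathbb R$ with $d_+(z,z')=e^t$ and $d_t(z,z')\le2$. Leaves are dense in the fiber. So for each triple there is $g\in G_0$ such that the $+$leaf through $gz_*$ separates $z$ from $z'$. Separation is an open condition, and the set of triples is compact modulo $G_0$. We can therefore choose $g$ with $gx_*$ at uniformly bounded distance from $(z,t)$.

Apply this to $(z,t)\in Z$ and a witness $z'$ of its $+$wideness. The separating leaf cannot be a barrier, so $h(gx_*)<R$. Hence $h(z,t)\le C$. The lower bound is symmetric. This proves (b).

### 3.5. Proof of (c)

We first show:

> **(∗∗)** If $(z,t)\in Z$, then $\Theta$ meets the $d_t$-ball of radius $4$ about $z$ in a set of area at least $1/2$.

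By symmetry assume $h(z,t)\ge0$, and let $z'$ be a witness of $+$wideness. Choose $z_1,z_1'\in\Theta$ within $d_t$-distance $1/4$ of $z,z'$ respectively. The segment $[z_1,z_1']$ lies in $\Theta$ and in the ball of radius $3$ about $z$.

The $+$leaves meeting this segment have total transverse measure at least $e^t/2$, and none of them is a barrier. By (∗), no $-$barrier meets the ball of radius $4$. So each of these leaves contains an arc of $\mu_-$-length $e^{-t}$ that lies in $\Theta$ and in that ball. Fubini's theorem gives (∗∗).

Since $G_0$ has finite index, it suffices to prove (c) for $g\in G_0$, after enlarging $W$. Let $g,g'\in G_0$ have $\phi(g)=\phi(g')$. Then $g^{-1}g'$ permutes the cells, so $g\Theta$ and $g'\Theta$ are equal or disjoint. If they are equal, then $gZ=g'Z$.

If $gZ$ meets $W$, then by (∗∗) the set $g\Theta$ occupies area at least $1/2$ in a compact subset of $O$ that depends only on $W$. Only boundedly many disjoint sets can do this. This proves (c), and completes the proof of Proposition 2. ∎

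## 4. Proof of Theorem B

By [KM, BW], $G$ acts freely and cocompactly on a locally finite CAT(0) cube complex. Let $X$ be its vertex set, with the edge metric. By [Ag13] and [HW, §3], there is a finite-index normal subgroup $G_1$ whose quotient complex is C-special.

Colour each edge by the $G_1$-orbit of its hyperplane. Say that two colours *cross* if they occur on adjacent sides of some square. Specialness gives two properties:

* distinct edges at a vertex have distinct colours;
* two edges at a vertex span a square whenever their colours cross.

The finite group $Q=G/G_1$ permutes the colours and preserves crossing.

The next two lemmas are versions of known facts [Ha, Sc, HW, HP]. We include proofs because we need the stated bounds.

**Lemma 4.** *The combinatorial convex hull of a $\kappa$-quasiconvex set $E\subset X$ lies in a neighbourhood of $E$ whose radius depends only on $\kappa$ and $X$.*

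*Proof.* Let $v$ be in the hull, and let $x\in E$ be nearest to $v$. If a hyperplane separates $x$ from $v$, then some $x'\in E$ lies on the side of $v$. The median $y$ of $v,x,x'$ also lies on that side. It lies on geodesics from $v$ to $x$ and from $x$ to $x'$, so $d(y,x)=d(y,E)\le\kappa$.

Thus every hyperplane separating $x$ from $v$ crosses the $\kappa$-ball about $x$. This bounds $d(x,v)$. ∎

**Lemma 5.** *Let $D\le G$ preserve a convex set $Y\subset X$ and have $\nu<\infty$ orbits on it. Suppose $k\in G\setminus D$, and $y,ky\in Y$ for some $y$. Then some $G$-set of size at most $|Q|\nu$ has a point fixed by $D$ but not by $k$.*

*Proof.* For each colour $c$, define an involution $\sigma_c$ of $Y$. It moves a vertex along its edge of colour $c$ if that edge exists and ends in $Y$, and fixes the vertex otherwise.

Suppose $c$ and $c'$ cross. By convexity and specialness, each component of the graph on $Y$ formed by these two colours is a vertex, an edge or the boundary of a square. Hence $\sigma_c$ and $\sigma_{c'}$ commute.

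A *folding of type $\gamma\in Q$* is a map $f\colon X\to Y$ such that $f(x')=\sigma_{\gamma c}f(x)$ for every edge $xx'$ of colour $c$. The complex is simply connected, and the involutions commute around squares. So there is exactly one folding of each type with a prescribed value at a prescribed vertex.

The group $G$ acts on foldings by precomposition, and $D$ acts by postcomposition. The set of $D$-orbits of foldings is therefore a right $G$-set of size at most $|Q|\nu$.

Let $f_0$ be the folding of type $1$ with $f_0(y)=y$. Since $Y$ is connected, $f_0$ is the identity on $Y$. For $g\in D$, the foldings $f_0\circ g$ and $g\circ f_0$ have the same type and agree on $Y$, so they are equal. Thus $D$ fixes the class of $f_0$.

If $f_0\circ k=g\circ f_0$ with $g\in D$, then evaluating at $y$ gives $ky=gy$. So $k=g$, a contradiction. ∎

We now build a separating $G$-set of size $O(L)$.

Fix an equivariant quasi-isometry $q\colon X\to\mathbb H^3$, with $R_0$-dense image. Let $Y_0$ be the convex hull of $\{x:d(qx,Z)\le R_0\}$. By Proposition 2(a) and Lemma 4, $q(Y_0)$ lies in a uniform neighbourhood of $Z$. Put
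$$Y=\bigcap_{a\in A}aY_0,\qquad D=\{k\in K:kY=Y\}.$$
Then $Y$ is convex and $A\le D$. The set $Y$ is nonempty, since it contains every $x$ with $d(qx,\widetilde S)\le R_0$.

**Lemma 6.** *A neighbourhood of $Y$ of uniform radius contains at most $CL$ orbits of $D$.*

*Proof.* There are finitely many $G$-orbits in $X$. So fix $x\in X$, and consider those $g\in G$ for which $g^{-1}x$ lies in the neighbourhood. By Proposition 2(b),
$$|h(qx)-\phi(g)/L|\le C.$$
Hence $\phi(g)$ takes at most $CL$ values.

For every $a\in A$, the set $gaZ$ meets a fixed ball $W$ about $qx$, and $\phi(ga)=\phi(g)$. By Proposition 2(c), for each value of $\phi(g)$ there are at most $2^{m(W)}$ possible families $\{gaZ:a\in A\}$. This family determines $gY=\bigcap_a gaY_0$.

Finally, suppose $\phi(g)=\phi(g')$ and $gY=g'Y$. Then $g^{-1}g'\in D$, so $g^{-1}x$ and $g'^{-1}x$ lie in the same $D$-orbit. ∎

Fix a nontrivial element $w\in[G,G]$ and a vertex $x_0$. There is $R_1$ such that every nonempty convex $w$-invariant set comes within $R_1$ of $x_0$. Indeed, such a set contains geodesics from $w^{-i}y$ to $w^iy$, for any of its points $y$. Since $X$ is hyperbolic and $(w^ix_0)_i$ is a quasigeodesic, these geodesics pass uniformly close to $x_0$ when $i$ is large.

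The function $h\circ q$ is bounded on $Y$ and unbounded on $X$. So the distance to $Y$ is unbounded, and there is $g\in G$ with
$$R_1<d(gx_0,Y)\le R_1+C.$$
The set $g^{-1}Y$ cannot be $w$-invariant. Thus $k=gwg^{-1}$ lies in $K\setminus D$.

Both $gx_0$ and $kgx_0=gwx_0$ lie in a neighbourhood of $Y$ of uniform radius. Let $Y'$ be the convex hull of this neighbourhood. It is $D$-invariant. The neighbourhood is uniformly quasiconvex, so Lemmas 4 and 6 show that $D$ has at most $CL$ orbits on $Y'$.

Lemma 5, applied to $Y'$, gives a $G$-set of size at most $CL$ with a point fixed by $A$ but not by $k\in K$. This set is separating, and Proposition 1 proves Theorem B. ∎

## 5. Proof of Theorem C

Let $\Lambda=\mathbb Q[x^{\pm1},y^{\pm1}]$, with fraction field $\mathbb F$, and let $G$ act on both through $\psi$. Fix a finite presentation of $G$ with $s$ generators.

For an $n$-sheeted cover $N'$, let $J$ be the Fox matrix twisted by $\psi$ and by the permutation representation. The exponents in its entries are bounded independently of $N'$. A class $\phi\in V$ corresponds to a substitution $x=t^i$, $y=t^j$ with $i,j$ coprime. The twisted zeroth homology groups vanish, so
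$$\dim H_1(N';\mathbb F)=(s-1)n-\operatorname{rank}J,\qquad \operatorname{rk}(N',\phi)=(s-1)n-\operatorname{rank}J(t^i,t^j).\tag{6}$$
Also $H_3(N';\mathbb F)=0$ and $\chi(N')=0$, so $H_1(N';\mathbb F)$ and $H_2(N';\mathbb F)$ have the same dimension.

The module $H_2(N';\Lambda)$ is torsion-free. To see this, let $f\in\Lambda$ be irreducible. The kernel of multiplication by $f$ is a quotient of $H_3(N';\Lambda/f)$, which is the module of $\pi_1N'$-invariants in $\Lambda/f$. This ring is a domain of infinite dimension over $\mathbb Q$. Hence a finite-index subgroup of $\mathbb Z^2$ acts nontrivially on it and has no nonzero invariants. It follows that
$$H_1(N';\mathbb F)\ne0\iff H_2(N';\Lambda)\ne0.\tag{7}$$

**Part 1.** A surface subgroup of $\ker\psi$ is not a virtual fiber, since $\psi$ has rank two on every finite-index subgroup. By theorems of Bonahon and Thurston it is therefore quasiconvex. By [Ag13, HW] it is a retract of a finite-index subgroup $\pi_1N'$. See [AFW] for both facts.

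The fundamental class of the surface is then nonzero in $H_2(N';\mathbb Q)$, and it lifts to $H_2(N';\Lambda)$. Specialization cannot increase the rank of $J$. So (6) and (7) give $\operatorname{rk}(N',\phi)>0$ for every $\phi\in V$.

**Part 2.** Suppose $H_2(N';\Lambda)\ne0$. Then the induced $\mathbb Z^2$-cover of $N'$ contains a closed, oriented, embedded surface that is nonzero in homology. The components of this cover are irreducible. Compressing the surface therefore produces a $\pi_1$-injective component of positive genus, whose group lies in $\ker\psi$. This is excluded by hypothesis.

So $J$ has a nonzero minor $\delta$ of size $(s-1)n$. Its breadth in each variable is at most $C_1n$, with $C_1$ independent of $N'$.

The kernel of the substitution is generated by the prime element $\theta=x^jy^{-i}-1$. Let $r=\operatorname{rk}(N',\phi)$. By (6), the square submatrix with determinant $\delta$ has corank at least $r$ modulo $\theta$. Smith normal form over the discrete valuation ring $\Lambda_{(\theta)}$ shows that $\theta^r$ divides $\delta$. Comparing breadths gives
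$$r\max(|i|,|j|)\le C_1n.$$
Since $\|\phi\|$ is at most a constant times $\max(|i|,|j|)$, part 2 follows.

**Part 3.** If $V$ contains a fibered class, then $\ker\psi$ has infinite index in a surface group. So it is free, and case 2 holds.

For the example, let $F$ be a closed surface of genus two, and let $a$ be an essential separating curve. Choose $\xi\colon\pi_1F\to\mathbb Z$ that is onto on each side of $a$. The space $H=H_1(F;\mathbb Q(y))$, twisted by $\xi$, has dimension two. It carries the equivariant intersection form $\langle\,,\rangle$. A simple closed curve on which $\xi$ vanishes lifts to the infinite cyclic cover, and its Dehn twist acts on $H$ as the corresponding transvection.

Choose simple closed curves on opposite sides of $a$, with $\xi$-values $1$ and $-1$. Let $b_0$ be their oriented band sum along an arc crossing $a$ once. Then $\xi(b_0)=0$, and $\langle a,b_0\rangle=1-y$ up to a factor $\pm y^k$.

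Let $w$ be a pseudo-Anosov map acting trivially on $H_1(F;\mathbb Z)$ [Th]. It acts invertibly on $H$. By the Cayley–Hamilton theorem, $\langle a,w^kb_0\rangle$ cannot vanish for two consecutive values of $k$. So for some large $k$, the curve $b=w^kb_0$ fills $F$ together with $a$, and $p(y)=\langle a,b\rangle\in\mathbb Z[y^{\pm1}]$ is nonzero. Since $a$ separates, $p(1)=0$. Hence $p(y)p(y^{-1})$ is nonconstant.

The map $T_a^2T_b^{-2}$ is pseudo-Anosov [Th], so its mapping torus $N$ is hyperbolic. In the basis $a,b$ of $H$, multiplying the transvections shows that this map has determinant $1$ and trace $2+4p(y)p(y^{-1})$.

The map preserves $\xi$. Extend $\xi$ to $N$ by making it vanish on the suspension of a base point fixed by both twists. Let $\eta$ be the fibration class, and put $\psi=(\eta,\xi)$. Take $\phi=i\eta+j\xi$ with $i,j$ coprime and $j\ne0$. The formula for the torsion of a mapping torus, and the relation between torsion and the Alexander polynomial [Tu], give
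$$\Delta_{N,\phi}=(t-1)^2\bigl(t^i+t^{-i}-2-4p(t^j)p(t^{-j})\bigr)$$
up to a factor $\pm t^k$.

If $|j|>|i|$, the leading coefficient is divisible by $4$, so $\phi$ is not fibered. Thus $V$ contains the fibered class $\eta$ and infinitely many non-fibered classes. ∎
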